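\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\numberwithin{equation}{section}

\begin{document}

\title[Essential Relative Envelopes]{Weak Expectations and Essential Relative Injective Envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Paulsen proved that a C*-algebra $\cl A \subseteq B(\cl H)$ has a weak expectation exactly when its injective envelope relative to $\cl A''$ is injective. We prove that for separable $\cl A$ it is enough that this relative envelope be an essential extension of $\cl A$. The reason is that all pseudo-expectations from $\cl A''$ to $I(\cl A)$ are onto and have a common right inverse. Both results hold for separable subspaces of weak*-closed ternary rings of operators. Thus a condition that was proposed as a possible characterization of QWEP characterizes the WEP among separable C*-algebras. Separability cannot be weakened: the reduced C*-algebra of the free group on $\aleph_1$ generators fails the WEP, although its relative envelope is essential in every faithful representation.
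\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Let $\cl A \subseteq B(\cl H)$ be a unital C*-subalgebra. A {\em weak expectation} for $\cl A$, in the sense of Lance \cite{La}, is a unital completely positive (ucp) map of $B(\cl H)$ into $\cl A''$ that fixes each element of $\cl A$. The algebra has the {\em weak expectation property} (WEP) when such a map exists in every faithful representation or, equivalently, in the universal one. Quotients of algebras with the WEP are called QWEP. Blackadar \cite{Bl} noticed that a weak expectation exists precisely when Hamana's injective envelope $I(\cl A)$ can be placed between $\cl A$ and $\cl A''$.

Paulsen \cite{Pa} constructed a relative envelope $I_{\cl A''}(\cl A)$ that always lies between $\cl A$ and $\cl A''$, and denoted its ordinary injective envelope by $I^{\cl A''}(\cl A)$. His main theorem \cite[Theorem~3.2]{Pa} says that $\cl A$ has a weak expectation if and only if $I_{\cl A''}(\cl A)$ is injective, if and only if $I_{\cl A''}(\cl A)=I(\cl A)$. The formally weaker equality
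\begin{equation}\label{ess}
I^{\cl A''}(\cl A)=I(\cl A)
\end{equation}
says only that the relative envelope is an essential extension of $\cl A$. He asked when \eqref{ess} holds, whether it characterizes QWEP, and whether there is always a projection onto a copy of $I(\cl A)$ that carries $\cl A''$ onto a copy of $I_{\cl A''}(\cl A)$. These are Problems~2.19, 2.21 and 3.4 of \cite{Pa}, in the numbering of the arXiv version. We know of no earlier answers to them.

Our main result, Theorem~\ref{main}, shows that for separable $\cl A$ the equality \eqref{ess} already implies that $\cl A$ has a weak expectation. It is even enough to have a single one-to-one ucp map of $I_{\cl A''}(\cl A)$ into $I(\cl A)$ that fixes $\cl A$. The theorem also gives a criterion that involves only the Banach space $I_{\cl A''}(\cl A)$: countably many extreme points of its dual ball should separate its points. This answers the first of the three questions for separable algebras, and shows that the other two have negative answers.

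The main tool is developed in Section~2. A ucp map into $I(\cl A)$ that fixes $\cl A$ is called a {\em pseudo-expectation}. The notion is due to Pitts, and the uniqueness and faithfulness of these maps have been much studied, see \cite{PZ, Za}. In this language, \cite[Proposition~3.3]{Pa} says that if $\cl A$ has a weak expectation, then every pseudo-expectation defined on $\cl A''$ is onto. We prove that for separable $\cl A$ no weak expectation is needed, and that one map is a right inverse for all the pseudo-expectations at once. Section~3 contains the main theorem and its consequences. In Section~4 we show that both theorems fail at density character $\aleph_1$, and that there \eqref{ess} does not imply the WEP even when it is assumed in every faithful representation.

The construction in Section~2 was suggested by the theorem of Sullivan, Weiss and Wright \cite{SWW} that actions of countable groups become hyperfinite once a meagre set is discarded, although we make no use of that theorem. Its last step is Arveson's argument \cite{Ar1} that a limit of liftable maps is liftable. Section~4 uses the averaging method of Powers \cite{Po} and Haagerup's work on self-polar forms, as presented in \cite[Chapter~23]{Pi2}.

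We finish this section with the facts that we shall need about the two envelopes. The injective envelope $I(V)$ of an operator space $V$ \cite{H1, H2, Ru} is the unique injective extension of $V$ that is {\em rigid}, meaning that the identity is the only complete contraction on it that fixes $V$. It is also {\em essential}: a complete contraction on $I(V)$ that is completely isometric on $V$ is completely isometric. Consequently, an extension $Y \supseteq V$ is essential if and only if it embeds completely isometrically in $I(V)$ by a map that fixes $V$. Equality of two extensions of $V$ will always mean that there is a surjective complete isometry between them that fixes $V$. For any operator space $Y \supseteq V$, we call a complete contraction $Y \to I(V)$ that fixes $V$ a pseudo-expectation.

\begin{defn}[\cite{Pa}]
Let $V \subseteq W \subseteq B(\cl H)$ be operator spaces with $W$ weak*-closed. A {\bf $V$-map} on $W$ is a complete contraction $\phi: W \to W$ that fixes $V$. The set of $V$-maps $F$ for which the seminorm $\|F(\cdot)\|$ is minimal is denoted by $\cl E_W(V)$, or by $\cl E(V)$ if $W=B(\cl H)$. For $F \in \cl E_W(V)$ we write $I_W(V)$ for the range $\cl R(F)$, and we put $I^W(V)=I(I_W(V))$.
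\end{defn}

By \cite[Section~2]{Pa}, the set $\cl E_W(V)$ is a non-empty two-sided ideal in the semigroup of $V$-maps, its members are idempotent, and their ranges are all equal as extensions of $V$. For $W=B(\cl H)$ these ranges are copies of $I(V)$. Moreover, by \cite[Proposition~2.7]{Pa},
\begin{equation}\label{sandwich}
F \circ \phi \circ F=F \qquad \text{for every } F \in \cl E_W(V) \text{ and every $V$-map } \phi .
\end{equation}
In particular, every $V$-map is completely isometric on $I_W(V)$. The following is a short deduction from these facts. Its last assertion is, in essence, part of \cite[Theorem~3.2]{Pa}.

\begin{prop}\label{prelim}
Let $V \subseteq W \subseteq B(\cl H)$ with $W$ weak*-closed, let $F \in \cl E_W(V)$ and let $Y=\cl R(F)$. The following are equivalent:
\begin{itemize}
\item[(a)] $I^W(V)=I(V)$,
\item[(b)] $Y$ is an essential extension of $V$,
\item[(c)] some $E \in \cl E(V)$ satisfies $E(W)=\cl R(E) \cap W=Y$,
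\item[(d)] some $E \in \cl E(V)$ satisfies $E(W) \subseteq W$.
\end{itemize}
If some complete contraction $B(\cl H) \to W$ fixes $V$, then $Y=I(V)$ and these conditions hold.
\end{prop}

\begin{proof}
If (a) holds, then $Y$ embeds in $I(V)$, which gives (b). Conversely, if $V \subseteq Y \subseteq I(V)$, then $I(V)$ is an injective and rigid extension of $Y$, which gives (a).

Assume (b) and take $E_0 \in \cl E(V)$. Then $E_0|_Y$ is a complete isometry. Extend its inverse to a complete contraction $\gamma$ on $B(\cl H)$, and extend $F$ to a complete contraction $\widetilde F$ on $B(\cl H)$. The map $E=\gamma \circ E_0 \circ \widetilde F$ belongs to $\cl E(V)$ and agrees with $F$ on $W$, so (c) holds. Clearly (c) implies (d). If (d) holds, then $E|_W$ is a $V$-map on $W$, and so it embeds $Y$ completely isometrically in $\cl R(E)=I(V)$. This gives (b).

Finally, let $\Phi: B(\cl H) \to W$ be a complete contraction that fixes $V$. By \eqref{sandwich}, $F \circ \Phi$ is a projection of $B(\cl H)$ onto $Y$, so $Y$ is injective. By \eqref{sandwich} again, $Y$ is a rigid extension of $V$.
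\end{proof}

A {\em ternary ring of operators} (TRO) is a closed subspace $W \subseteq B(\cl H)$ with $WW^*W \subseteq W$. Every C*-algebra is a TRO, and so is the weak*-closure of a TRO. For an operator space $V \subseteq B(\cl H)$ we set
$$\cl S_V=\begin{pmatrix} \bb C 1 & V \\ V^* & \bb C 1 \end{pmatrix} \subseteq B(\cl H \oplus \cl H), \qquad p=1 \oplus 0, \qquad q=0 \oplus 1 .$$
In the C*-algebra $I(\cl S_V)$ the elements $p$ and $q$ are complementary projections, and $I(V)=pI(\cl S_V)q$, see \cite[Section~4.4]{BLeM}.

\section{Right Inverses for Pseudo-expectations}

In this section we show that a separable algebra always has a weak expectation up to an error that no pseudo-expectation can detect. We begin with two lemmas about an arbitrary unital C*-subalgebra $\cl C \subseteq B(\cl L)$. In both of them, $\rho: \cl C \to B(\cl K)$ is a direct sum of irreducible representations.

\begin{lemma}\label{one}
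Let $X \subseteq \cl C$ and $Z \subseteq \cl K$ be finite sets and let $\epsilon>0$. Then there is a completely positive contraction $\theta: B(\cl L) \to \cl C$ such that $d=(1-\theta(1))^{1/2}$ satisfies
$$\|\theta(a)+dad-a\|<\epsilon \quad (a \in X), \qquad \|\rho(d)\xi\|<\epsilon \quad (\xi \in Z).$$
\end{lemma}

\begin{proof}
Let $z$ be the central projection for which $z\cl C^{**}$ is the atomic part of $\cl C^{**}$. This algebra is a product of type I factors, so the map $a \mapsto za$ extends to a completely positive contraction $\Theta: B(\cl L) \to z\cl C^{**}$. Let $\Omega$ be the convex set of completely positive contractions from $B(\cl L)$ into $\cl C$. We claim that $\Theta$ is in the point-weak* closure of $\Omega$.

Since $z$ is the increasing limit of projections $e$ for which $e\cl C^{**}e$ is finite dimensional, it is enough to approximate the maps $e\Theta(\cdot)e$. Apply Kaplansky's density theorem to the Choi matrices of the inclusion $e\cl C^{**}e \to \cl C^{**}$, one for each simple summand. This gives a bounded net of completely positive maps $s_\alpha: e\cl C^{**}e \to \cl C$ that converges to the inclusion in the point-strong topology. Put $u_\alpha=g(s_\alpha(e))$, where $g(t)=\max\{1,t\}^{-1/2}$. Then $u_\alpha \to 1$ strongly, and the maps $u_\alpha s_\alpha(e\Theta(\cdot)e)u_\alpha$ belong to $\Omega$ and converge to $e\Theta(\cdot)e$. This proves the claim.

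Let $\theta \in \Omega$ tend to $\Theta$. For $a \in X$ the elements
$$\theta(a)-a\theta(1) \qquad \text{and} \qquad \theta(a)-\theta(1)a$$
tend to $0$ weakly in $\cl C$. Also $\langle \rho(1-\theta(1))\xi,\xi \rangle \to 0$ for $\xi \in Z$, because the normal extension of $\rho$ sends $z$ to $1$. These finitely many expressions are affine in $\theta$, so the Hahn--Banach theorem gives a sequence $\theta_n \in \Omega$ along which they all tend to $0$ in norm. Put $d_n=(1-\theta_n(1))^{1/2}$. For $a \in X$ we have $\|a\theta_n(1)-\theta_n(1)a\| \to 0$ and hence $\|ad_n-d_na\| \to 0$. Therefore $\|\theta_n(a)+d_nad_n-a\| \to 0$. Since also $\rho(d_n)\xi \to 0$ for $\xi \in Z$, we may take $\theta=\theta_n$ for large $n$.
\end{proof}

\begin{lemma}\label{two}
Let $X \subseteq \cl C$ be finite, let $(\xi_j)$ be a sequence in $\cl K$ and let $\epsilon>0$. Then there are completely positive maps $\Theta_n: B(\cl L) \to \cl C$ and elements $w_n \in \cl C$ such that
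\begin{itemize}
\item[(a)] $\Theta_n(1)+w_n^*w_n=1$, and the sequence $(w_n^*w_n)$ is decreasing,
\item[(b)] $\|\Theta_n(a)+w_n^*aw_n-a\| \le \epsilon$ for all $n$ and all $a \in X$,
\item[(c)] $\lim_n \|\rho(w_n)\xi_j\|=0$ for every $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $\Theta_0=0$ and $w_0=1$. At step $n$, apply Lemma~\ref{one} to $X$, the vectors $\rho(w_{n-1})\xi_j$ with $j \le n$, and $2^{-n}\epsilon$, to obtain $\theta_n$ and $d_n$. Set
$$\Theta_n=\Theta_{n-1}+w_{n-1}^*\theta_n(\cdot)w_{n-1}, \qquad w_n=d_nw_{n-1}.$$
Then (a) and (c) are immediate. In passing from $n-1$ to $n$, the element $\Theta_n(a)+w_n^*aw_n$ changes by $w_{n-1}^*(\theta_n(a)+d_nad_n-a)w_{n-1}$, which has norm at most $2^{-n}\epsilon$ for $a \in X$. This gives (b).
\end{proof}

\begin{thm}\label{null}
Let $\cl M \subseteq B(\cl H)$ be a von Neumann algebra and let $\cl S \subseteq \cl M$ be a separable operator system. Then there are a hereditary C*-subalgebra $\cl N \subseteq \cl M$ and a ucp map $\Psi: B(\cl H) \to \cl M$ such that every pseudo-expectation $\cl M \to I(\cl S)$ vanishes on $\cl N$, and
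$$\Psi(a)-a \in \cl N \qquad \text{for every } a \in \cl S .$$
\end{thm}

\begin{proof}
Let $\cl A=C^*(\cl S) \subseteq \cl M$. An irreducible representation of $\cl A$ is a boundary representation if it is the only ucp extension of its restriction to $\cl S$. By Arveson's theorem \cite{Ar2}, the boundary representations determine all the matrix norms on $\cl S$. Choose countably many of them, $\rho_i$, whose direct sum $\rho: \cl A \to B(\cl K)$ is completely isometric on $\cl S$. The space $\cl K$ is separable. If $\gamma: \cl A \to B(\cl K)$ is ucp and agrees with $\rho$ on $\cl S$, then for each unitary $u \in \cl A$ the contraction $\gamma(u)$ has the unitaries $\rho_i(u)$ as its diagonal blocks. Its other blocks must then vanish, and so $\gamma=\rho$.

Let $\cl G$ be the set of all ucp maps $\cl M \to B(\cl K)$ that extend $\rho$, and put
$$\cl J=\{x \in \cl M: \gamma(x^*x)=0 \text{ for all } \gamma \in \cl G\}, \qquad \cl N=\cl J \cap \cl J^* .$$
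Since $\cl J$ is a closed left ideal, $\cl N$ is a hereditary C*-subalgebra of $\cl M$. By the Schwarz inequality, each $\gamma \in \cl G$ vanishes on $\cl N$. Since $\cl A$ lies in the multiplicative domain of each $\gamma \in \cl G$, we have $\cl J\cl A \subseteq \cl J$. Thus $\cl A+\cl N$ is a C*-algebra that contains $\cl N$ as an ideal.

Extend $\rho|_{\cl S}$ to a ucp map $\widetilde\rho: I(\cl S) \to B(\cl K)$. This map is a complete isometry, because $I(\cl S)$ is essential. If $\phi: \cl M \to I(\cl S)$ is a pseudo-expectation, then $\widetilde\rho \circ \phi \in \cl G$ by the first paragraph, and hence $\phi(\cl N)=0$. It remains to construct $\Psi$.

We first show that for each finite set $X \subseteq \cl A$ and each $\epsilon>0$ there is a ucp map $\Lambda: B(\cl H) \to \cl M$ with
\begin{equation}\label{approx}
\operatorname{dist}(\Lambda(a)-a,\cl N) \le \epsilon \qquad (a \in X).
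\end{equation}
Apply Lemma~\ref{two} to $\cl A \subseteq B(\cl H)$ and a dense sequence in $\cl K$. Taking weak*-limits in $\cl M$ along a free ultrafilter, define
$$\Theta(b)=\lim \Theta_n(b) \quad (b \in B(\cl H)), \qquad R(a)=\lim w_n^*aw_n \quad (a \in \cl A),$$
and let $r=R(1)$. For $\gamma \in \cl G$ and all $n$ we have $0 \le \gamma(r^2) \le \gamma(r) \le \rho(w_n^*w_n)$, and the right side tends strongly to $0$. So $r \in \cl N$. For $a \ge 0$ we have $0 \le R(a) \le \|a\|r$, and therefore $R(\cl A) \subseteq \cl N$. If $f$ is any state on $B(\cl H)$, then $\Lambda=\Theta+f(\cdot)r$ is ucp, and \eqref{approx} follows from Lemma~\ref{two}(b).

Now let $(a_i)$ be a dense sequence in $\cl A$. Call a ucp map $\Lambda: B(\cl H) \to \cl M$ {\em $k$-good} if $\operatorname{dist}(\Lambda(a_i)-a_i,\cl N)<2^{-k}$ for $i \le k$. Following \cite{Ar1}, we construct $k$-good maps $\Psi_k$ such that
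\begin{equation}\label{cauchy}
\|\Psi_{k+1}(a_i)-\Psi_k(a_i)\|<2^{1-k} \qquad (i \le k).
\end{equation}
By \eqref{approx} we can choose $\Psi_1$ and, given $\Psi_k$, a $(k+1)$-good map $\Lambda$. For a positive contraction $e \in \cl N$, define a ucp map $\mu_e: \cl M \oplus \cl M \to \cl M$ by
$$\mu_e(x,y)=e^{1/2}xe^{1/2}+(1-e)^{1/2}y(1-e)^{1/2},$$
and put $\Psi_{k+1}=\mu_e(\Psi_k(\cdot),\Lambda(\cdot))$. We have $\mu_e(x,c) \in c+\cl N$ whenever $x \in \cl M$ and $c \in \cl A+\cl N$. Hence $\Psi_{k+1}$ is $(k+1)$-good for every choice of $e$. For $i \le k$, choose $b_i,c_i \in a_i+\cl N$ with
$$\delta_i=\max\{\|\Psi_k(a_i)-b_i\|,\ \|\Lambda(a_i)-c_i\|\}<2^{-k}.$$
Then
$$\|\Psi_{k+1}(a_i)-\Psi_k(a_i)\| \le 2\delta_i+\|\mu_e(b_i,b_i)-b_i\|+\|\mu_e(0,c_i-b_i)\| .$$
The last two terms tend to $0$ as $e$ runs through an approximate unit of $\cl N$ that is quasicentral in $\cl A+\cl N$. Thus a suitable $e$ gives \eqref{cauchy}.

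Let $\Psi$ be a point-weak* cluster point of $(\Psi_k)$. By \eqref{cauchy}, $\Psi_k(a_i) \to \Psi(a_i)$ in norm, so $\Psi(a_i)-a_i \in \cl N$ for every $i$. The result follows by continuity.
\end{proof}

\begin{thm}\label{inverse}
Let $W \subseteq B(\cl H)$ be a weak*-closed TRO and let $V \subseteq W$ be a separable operator space. Then there is a complete isometry $\psi: I(V) \to W$ such that $\phi \circ \psi$ is the identity on $I(V)$ for every pseudo-expectation $\phi: W \to I(V)$.
\end{thm}

\begin{proof}
Let $\cl M \subseteq B(\cl H \oplus \cl H)$ be the von Neumann algebra generated by $\cl S_W$. Since $W$ is a weak*-closed TRO, the corner $p\cl Mq$ is $W$. Let $\Psi$ be the map given by Theorem~\ref{null} for $\cl S_V \subseteq \cl M$, and let $\kappa: I(\cl S_V) \to B(\cl H \oplus \cl H)$ be a ucp map that fixes $\cl S_V$. Define a complete contraction
$$\psi(x)=p\,\Psi(\kappa(x))\,q \in W, \qquad x \in I(V)=pI(\cl S_V)q .$$

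Let $\phi: W \to I(V)$ be a pseudo-expectation. By Paulsen's lemma \cite[Lemma~1.3.15]{BLeM}, it is the corner of a ucp map $\cl S_W \to I(\cl S_V)$ that fixes $\cl S_V$. This map extends to a pseudo-expectation $\Phi: \cl M \to I(\cl S_V)$. By Theorem~\ref{null}, $\Phi \circ \Psi \circ \kappa$ fixes $\cl S_V$, so by rigidity it is the identity on $I(\cl S_V)$. Since $p$ and $q$ are in the multiplicative domain of $\Phi$,
$$\phi(\psi(x))=p\,\Phi(\Psi(\kappa(x)))\,q=x \qquad (x \in I(V)).$$
At least one pseudo-expectation exists, and so $\psi$ is a complete isometry.
\end{proof}

For separable algebras, this removes the hypothesis of a weak expectation from \cite[Proposition~3.3]{Pa}. In particular, the converse of that proposition is false.

\begin{cor}
Let $\cl A \subseteq B(\cl H)$ be a separable unital C*-subalgebra. Then $\cl A''$ contains an injective operator space that is mapped completely isometrically onto $\cl R(E)$ by every $E \in \cl E(\cl A)$. Hence $E(\cl A'')=\cl R(E)$ for every $E \in \cl E(\cl A)$.
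\end{cor}

\begin{proof}
When $\cl R(E)$ is identified with $I(\cl A)$, the restriction of $E$ to $\cl A''$ becomes a pseudo-expectation. So the space $\psi(I(\cl A))$ has the required property.
\end{proof}

\section{Weak Expectations and Essential Extensions}

Before stating the main theorem, we record a second consequence of Lemma~\ref{two}, in which nothing is assumed to be separable. Recall that the extreme points of the dual ball of a C*-algebra are the functionals $\langle \rho(\cdot)\xi,\eta \rangle$, where $\rho$ is irreducible and $\xi,\eta$ are unit vectors.

\begin{prop}\label{extreme}
Let $Y$ be the range of a completely contractive projection $F$ on a weak*-closed TRO $W$. If countably many extreme points of the dual ball of $Y$ separate the points of $Y$, then $Y$ is injective.
\end{prop}

\begin{proof}
By Youngson's theorem \cite[Theorem~4.4.9]{BLeM}, $Y$ is completely isometric to a TRO. Passing to the linking algebra with units adjoined, we may identify $Y$ with a corner $p\cl Cq$ of a unital C*-algebra $\cl C \subseteq B(\cl L)$, where $p+q=1$. Below, products are formed in $\cl C$, while limits marked $\cl U$ are weak*-limits in $W$ along a fixed free ultrafilter.

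Let $(f_i)$ be the given extreme points. The norm one extensions of $f_i$ to $\cl C$ form a weak*-closed face of the dual ball of $\cl C$, so one of them is extreme. Thus $f_i(y)=\langle \rho_i(y)\xi_i,\eta_i \rangle$ with $\rho_i$ irreducible and $\xi_i,\eta_i$ unit vectors. Put $\rho=\bigoplus_i \rho_i$. An element $y \in Y$ with $\rho(y)\xi_i=0$ for all $i$ must be $0$, and since $\|f_i\|=1$,
\begin{equation}\label{norming}
\sup\{\|\rho(c)\xi_i\|: c \in Y,\ \|c\| \le 1\}=1 .
\end{equation}

Fix a finite subset $X$ of the unit ball of $Y$ and $\epsilon>0$. Apply Lemma~\ref{two} with the vectors $\rho(q)\xi_i$, and define a complete contraction $T: B(\cl L) \to Y$ by $T(b)=F(\lim_{\cl U} p\Theta_n(b)q)$. For $y \in X$, put
$$r_n=pw_n^*yw_nq \in Y, \qquad r=F(\lim\nolimits_{\cl U} r_n).$$
Then $\|T(y)+r-y\| \le \epsilon$. We claim that $r=0$.

Let $c$ be in the unit ball of $Y$, and put $h_m=qw_m^*w_mq$ and $c_m=c(1-h_m)^{1/2} \in Y$. For $n \ge m$ we have $r_n^*r_n \le h_m$ and $c_m^*c_m \le 1-h_m$. So the column with entries $r_n$ and $c_m$ has norm at most $1$ in $M_{2,1}(Y)$. This bound is preserved by weak*-limits in $W$ and by $F$. Hence the column with entries $r$ and $c_m$ has norm at most $1$, and
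$$\|\rho(r)\xi_i\|^2+\|\rho(c_m)\xi_i\|^2 \le 1 .$$
As $m \to \infty$ we have $\rho(h_m)\xi_i \to 0$, and so $\rho(c_m)\xi_i \to \rho(c)\xi_i$. Now \eqref{norming} shows that $\rho(r)\xi_i=0$ for every $i$, which proves the claim.

Thus $\|T(y)-y\| \le \epsilon$ for $y \in X$. Take a point-weak* cluster point of the maps $T: B(\cl L) \to W$ as $X$ increases and $\epsilon \to 0$, and compose it with $F$. The result is a completely contractive projection of $B(\cl L)$ onto $Y$.
\end{proof}

The next theorem applies in particular when $V$ is a separable C*-algebra or TRO and $W$ is its weak*-closure. Condition (i) then says that $V$ has a weak expectation, and the equivalence of (i) and (ii) is Paulsen's theorem.

\begin{thm}\label{main}
Let $W \subseteq B(\cl H)$ be a weak*-closed TRO and let $V \subseteq W$ be a separable operator space. The following are equivalent:
\begin{itemize}
\item[(i)] some complete contraction $B(\cl H) \to W$ fixes $V$,
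\item[(ii)] $I_W(V)=I(V)$,
\item[(iii)] $I^W(V)=I(V)$, that is, $I_W(V)$ is an essential extension of $V$,
\item[(iv)] some $E \in \cl E(V)$ satisfies $E(W) \subseteq W$,
\item[(v)] some pseudo-expectation $I_W(V) \to I(V)$ is one-to-one,
\item[(vi)] countably many extreme points of the dual ball of $I_W(V)$ separate the points of $I_W(V)$.
\end{itemize}
\end{thm}

\begin{proof}
Fix $F \in \cl E_W(V)$ and let $Y=\cl R(F)$. By Proposition~\ref{prelim}, (i) implies (ii), (ii) implies (iii), and (iii) is equivalent to (iv). If (iii) holds, then every pseudo-expectation on $Y$ is a complete isometry, so (v) holds.

Assume (v), and let $\phi: Y \to I(V)$ be a one-to-one pseudo-expectation. Let $\psi$ be the map of Theorem~\ref{inverse}. Since $\phi \circ F$ is a pseudo-expectation on $W$, we have
$$\phi(F(\psi(v)))=v=\phi(v) \qquad (v \in V).$$
Hence $F \circ \psi: I(V) \to W$ fixes $V$. Composing it with a pseudo-expectation $B(\cl H) \to I(V)$ gives (i).

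If (vi) holds, then $Y$ is injective by Proposition~\ref{extreme}, and (i) follows.

Finally, assume (ii), so that $Y=p\cl Cq$ with $\cl C=I(\cl S_V)$. Let $\cl D \subseteq \cl C$ be the separable C*-algebra generated by $\cl S_V$. Take a weak*-dense sequence of pure states of $\cl D$ and extend them to pure states of $\cl C$. Let $(\rho_i,\zeta_i)$ be the GNS representations of the extensions, and let $\cl K_i$ be the closure of $\rho_i(\cl D)\zeta_i$, which is separable. The direct sum of the compressions of the $\rho_i$ to the $\cl K_i$ is a ucp map on $\cl C$ that is completely isometric on $\cl S_V$. It is therefore completely isometric on $\cl C$. Consequently the functionals $\langle \rho_i(\cdot)\xi,\eta \rangle$ separate the points of $Y$, as $\xi$ and $\eta$ run through countable dense subsets of the unit spheres of $\rho_i(q)\cl K_i$ and $\rho_i(p)\cl K_i$, respectively. Each of them is extreme in the dual ball of $\cl C$. Each also lies in the range of the isometry $f \mapsto f(p \cdot q)$ from the dual of $Y$ into the dual of $\cl C$. So their restrictions are extreme in the dual ball of $Y$, and (vi) holds.
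\end{proof}

For unital C*-algebras, condition (v) needs to be tested only on positive elements.

\begin{cor}
A separable unital C*-subalgebra $\cl A \subseteq B(\cl H)$ has a weak expectation if and only if there is a faithful pseudo-expectation $I_{\cl A''}(\cl A) \to I(\cl A)$.
\end{cor}

\begin{proof}
Necessity follows from Theorem~\ref{main}. Conversely, let $F \in \cl E_{\cl A''}(\cl A)$ and let $\phi$ be a faithful pseudo-expectation on $\cl R(F)$. Take $\cl N$ and $\Psi$ as in Theorem~\ref{null} for $\cl A \subseteq \cl A''$. Then $\phi \circ F$ vanishes on $\cl N$, which is spanned by its positive elements. So $F(\cl N)=0$, and $F \circ \Psi$ is a weak expectation.
\end{proof}

\begin{cor}\label{wep}
For a separable unital C*-algebra $\cl A$, the following are equivalent:
\begin{itemize}
\item[(i)] $\cl A$ has the WEP,
\item[(ii)] $I^{\pi(\cl A)''}(\pi(\cl A))=I(\pi(\cl A))$ for every faithful unital representation $\pi$,
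\item[(iii)] $I^{\cl A^{**}}(\cl A)=I(\cl A)$.
\end{itemize}
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} to each $\pi$ and to the universal representation.
\end{proof}

Without separability we have a local form of the theorem.

\begin{cor}
Let $V$ be any subspace of a weak*-closed TRO $W \subseteq B(\cl H)$. Some complete contraction $B(\cl H) \to W$ fixes $V$ if and only if $I^W(V_0)=I(V_0)$ for every finite dimensional subspace $V_0 \subseteq V$.
\end{cor}

\begin{proof}
By Theorem~\ref{main}, the second condition says that each $V_0$ is fixed by a complete contraction $B(\cl H) \to W$. A point-weak* cluster point of these maps fixes $V$. The converse is clear.
\end{proof}

\begin{remark}
{\rm Both implications in \cite[Problem~2.21]{Pa} fail. Let $G$ be a non-abelian free group and let $\cl A=C^*_r(G) \subseteq B(\ell^2(G))$. There is no weak expectation for $\cl A$, since composing one with the trace would give an invariant mean on $\ell^\infty(G)$. If $G$ is countable, it follows that \eqref{ess} fails in the regular and in the universal representation, although $\cl A$ is QWEP (see \cite{Ki, Pi2}). By Proposition~\ref{prelim}, this example also gives a negative answer to \cite[Problem~3.4]{Pa}. In the other direction, a von Neumann algebra $\cl M$ is the range of a completely contractive projection on its bidual, so it satisfies \eqref{ess} both as given and in its universal representation. By \cite{JNVWY} and \cite{Ki}, $\cl M$ need not be QWEP.}
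\end{remark}

\begin{remark}
{\rm In Theorem~\ref{main}, one cannot allow $W$ to be an arbitrary weak*-closed subspace. If $V$ is finite dimensional and not injective, and $W=V$, then $I_W(V)=V$. So conditions (iii) to (vi) hold, while (i) fails.}
\end{remark}

\section{The Non-separable Case}

A non-injective von Neumann algebra shows that Theorem~\ref{main} needs some restriction on the size of $V$. But such an algebra has density character at least that of the continuum. The example also leaves open whether (ii) implies (i) in Corollary~\ref{wep} for all C*-algebras. In this section we settle both points with one algebra.

Let $G$ be the free group on a set $\Sigma$ of cardinality $\aleph_1$. Let $\cl A=C^*_r(G) \subseteq B(\ell^2(G))$, and let $\tau$ be the trace on the factor $\cl M=\cl A''$. The density character of $\cl A$ is $\aleph_1$, and we saw above that $\cl A$ has no weak expectation.

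\begin{prop}\label{powers}
Every pseudo-expectation $\phi: \cl M \to I(\cl A)$ is a complete isometry, and none is onto. In particular, $\cl M$ is an essential extension of $\cl A$.
\end{prop}

\begin{proof}
Let $m \in \cl M$. Its Fourier coefficients are supported in the subgroup generated by a countable set $\Sigma_0 \subseteq \Sigma$. Let $u \in \cl A$ be the unitary given by a generator outside $\Sigma_0$. Let $Q$ be the projection onto the closed span of the reduced words whose first letter is in $\Sigma_0 \cup \Sigma_0^{-1}$. Put $m_k=u^k(m-\tau(m)1)u^{-k}$ and $Q_k=u^kQu^{-k}$. The $Q_k$ are pairwise orthogonal and $(1-Q_k)m_k(1-Q_k)=0$. Thus $m_k=Q_km_k+(1-Q_k)m_kQ_k$, which gives Powers' estimate
\begin{equation}\label{average}
\Big\| \frac1n \sum_{k=1}^n u^kmu^{-k}-\tau(m)1 \Big\| \le \frac{2\|m_0\|}{\sqrt n}.
\end{equation}
Since $\phi$ is a ucp $\cl A$-bimodule map, \eqref{average} shows that $\phi(m) \ge 0$ implies $\tau(m) \ge 0$.

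Now suppose that $(x_{ij}) \in M_n(\cl M)$ and $(\phi(x_{ij})) \ge 0$. For $a_1,\dots,a_n \in \cl A$, the element $m=\sum a_i^*x_{ij}a_j$ satisfies $\phi(m) \ge 0$, and so $\tau(m) \ge 0$. The trace vector is cyclic for $\cl A$, and therefore $(x_{ij}) \ge 0$. Thus $\phi$ is a unital complete order embedding, and hence a complete isometry. If it were onto, then $\cl M$ would be injective and $\cl A$ would have a weak expectation.
\end{proof}

To treat the other representations we use a criterion of Haagerup, see \cite[Chapter~23]{Pi2}. We include his argument in the form that we need. Here $\overline{\cl B}$ denotes the conjugate of a C*-algebra $\cl B$, and we refer to \cite{Ha} for standard forms.

\begin{lemma}\label{haagerup}
Let $\cl C$ be a unital C*-subalgebra of $\cl B=B(\cl H)$, and let $\pi$ be a unital representation of $\cl C$. Put $\cl P=\pi(\cl C)''$ in standard form, with conjugation $J$. Suppose that
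\begin{equation}\label{positive}
\Big\| \sum \pi(x_j)J\pi(x_j)J \Big\| \le \Big\| \sum x_j \otimes \overline{x_j} \Big\|_{\min}
\end{equation}
for all finite families $(x_j)$ in $\cl C$. Then $\pi$ extends to a ucp map $\cl B \to \cl P$.
\end{lemma}

\begin{proof}
Let $\omega$ be a normal state of $\cl P$, with support $e$ and with representing vector $\xi$ in the positive cone. For $x,y \in \cl P$, put $s(x,y)=\langle xJyJ\xi,\xi \rangle$. Then $s(x,y)=s(exe,eye)$ and $s(x^*,x^*)=s(x,x)$. On $e\cl Pe$ the form $s$ is the inner product $\langle \Delta^{1/4}x\xi,\Delta^{1/4}y\xi \rangle$, where $\Delta$ is the modular operator of $\omega|_{e\cl Pe}$.

Let $t=\sum x_j \otimes \overline{x_j}$ with $x_j \in \cl C$. For $c>0$, the element $c1+\operatorname{Re} t$ is a sum of the same form. Applying \eqref{positive} to it for large $c$, we see that $\sum s(\pi(x_j),\pi(x_j))$ is at most the maximum of $\operatorname{Re} f(t)$ over the states $f$ of $\cl B \otimes_{\min} \overline{\cl B}$. The elements $t$ form a convex cone, so the Hahn--Banach theorem gives a single state $f$ with
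$$s(\pi(x),\pi(x)) \le \operatorname{Re} f(x \otimes \overline x) \qquad (x \in \cl C).$$
After averaging $f$ with the state $x \otimes \overline y \mapsto \overline{f(y \otimes \overline x)}$, we may omit the real part. The form $f(x \otimes \overline y)-s(\pi(x),\pi(y))$ on $\cl C$ is then positive semidefinite and vanishes at $(1,1)$. Hence it vanishes whenever $x=1$ or $y=1$.

The case $x=1$ shows that the GNS representation of $f$ restricted to $1 \otimes \overline{\cl C}$ is $\overline y \mapsto J\pi(y)J$, acting on the closure of $\cl P'\xi$. This subspace is the range of $e$, and the commutant of the representation is $e\cl Pe$. Compressing the GNS representation of $f$ to it, we obtain a ucp map $T: \cl B \to e\cl Pe$ with
$$f(b \otimes \overline y)=s(T(b),\pi(y)) \qquad (b \in \cl B,\ y \in \cl C).$$
The case $y=1$ gives $\omega \circ T=\omega \circ \pi$ on $\cl C$. Regard $\cl P$ as a summand of $\cl C^{**}$. Since $\omega$ is faithful on $e\cl Pe$, the normal extension of $T|_{\cl C}$ vanishes at $1-e$. So $T(x)=T_0(e\pi(x)e)$ for $x \in \cl C$, where $T_0$ is a ucp map on $e\cl Pe$ that preserves $\omega$.

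By the Schwarz inequality, $\|\Delta^\alpha T_0(y)\xi\| \le \|\Delta^\alpha y\xi\|$ for $y \in e\cl Pe$ and $\alpha=0,1/2$. By interpolation the same holds for $\alpha=1/4$. Thus, for $x \in \cl C$,
$$s(T(x),T(x)) \le s(\pi(x),\pi(x)) \le s(T(x),\pi(x)).$$
It follows that $y=T(x)-e\pi(x)e$ satisfies $s(y,y) \le 0$, so that $T(x)=e\pi(x)e$. The supports of normal states increase to $1$, and a point-weak* cluster point of the corresponding maps $T$ is the required extension.
\end{proof}

We also need three published results. Let $J_0$ be the canonical conjugation on $\ell^2(G)$.

First, there is a net of complete contractions $\cl M \to \cl A$ that converges on $\cl A$ to the identity, pointwise in norm. For free groups of finite rank such a net is given by the finitely supported multipliers of De Canni\`ere and Haagerup \cite{DH}. For $G$, one composes these with the conditional expectations onto the von Neumann algebras of the subgroups generated by finite subsets of $\Sigma$.

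Second, a theorem of Pisier (\cite{Pi1}, see also \cite[Chapter~22]{Pi2}), valid for every semifinite von Neumann algebra in standard form, states that
\begin{equation}\label{pisier}
\Big\| \sum x_j \otimes \overline{x_j} \Big\|_{\cl M \otimes_{\max} \overline{\cl M}}=\Big\| \sum x_jJ_0x_jJ_0 \Big\| \qquad (x_j \in \cl M).
\end{equation}

Third, writing $\|\cdot\|_{\rm ess}$ for the norm modulo the compact operators, we have
\begin{equation}\label{ao}
\Big\| \sum x_jJ_0x_jJ_0 \Big\|_{\rm ess} \le \Big\| \sum x_j \otimes \overline{x_j} \Big\|_{\min} \qquad (x_j \in \cl A).
\end{equation}
Akemann and Ostrand \cite{AO} proved this for the free group on two generators, and it passes to subgroups by restriction. To obtain it for $G$, we may assume that the $x_j$ are supported in the subgroup $G_0$ generated by a finite subset of $\Sigma$. Then \eqref{ao} holds on $\ell^2(G_0)$. The action of $G_0 \times G_0$ on $G \setminus G_0$ is free, so on $\ell^2(G \setminus G_0)$ it holds even for the operator norm.

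\begin{thm}
The C*-algebra $\cl A=C^*_r(G)$ has density character $\aleph_1$ and fails the WEP, but
$$I^{\pi(\cl A)''}(\pi(\cl A))=I(\pi(\cl A))$$
for every faithful unital representation $\pi$.
\end{thm}

\begin{proof}
Only the last assertion remains to be proved. Let $\cl P=\pi(\cl A)''$. Composing the net of complete contractions above with $\pi$ and taking a point-weak* cluster point, we obtain a ucp map $\Phi: \cl M \to \cl P$ that extends $\pi$.

Suppose first that $\pi$ is not disjoint from the regular representation. Since $\cl M$ is a factor, there is a normal *-homomorphism $\sigma: \cl P \to \cl M$ such that $\sigma \circ \pi$ is the identity on $\cl A$. Then $\Phi \circ \sigma$ is a $\pi(\cl A)$-map on $\cl P$, so it is completely isometric on $I_{\cl P}(\pi(\cl A))$. Hence $\sigma$ embeds $I_{\cl P}(\pi(\cl A))$ completely isometrically in $\cl M$. The result follows from Propositions~\ref{powers} and~\ref{prelim}.

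Now suppose that the two representations are disjoint. By Kaplansky's density theorem, there is a net of positive contractions $g \in \cl A$ with $g \to 0$ and $\pi(g) \to 1$ strongly. Put $\cl P$ in standard form, let $x_1,\dots,x_n \in \cl A$, and let $t=\sum x_jJ_0x_jJ_0$. The map $\Phi \otimes \overline\Phi$ is contractive for the maximal tensor norms, so \eqref{pisier} gives
$$\Big\| \sum \pi(x_jg)J\pi(x_jg)J \Big\| \le \Big\| \sum x_jg \otimes \overline{x_jg} \Big\|_{\cl M \otimes_{\max} \overline{\cl M}}=\|t\,gJ_0gJ_0\| .$$
The operator on the left converges strongly to $\sum \pi(x_j)J\pi(x_j)J$. The positive contractions $gJ_0gJ_0$ converge strongly to $0$, so the upper limit of the right side is at most $\|t\|_{\rm ess}$. By \eqref{ao}, the inequality \eqref{positive} holds. Lemma~\ref{haagerup} now extends $\pi$ to a ucp map $B(\ell^2(G)) \to \cl P$. Composing this with a ucp extension of $\pi^{-1}$ gives a weak expectation for $\pi(\cl A)$, and Proposition~\ref{prelim} completes the proof.
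\end{proof}

One reading of Paulsen's question about QWEP is not decided by our results. For separable algebras the answer to it is yes, by Corollary~\ref{wep}.

\begin{prob}
Suppose that a non-separable unital C*-algebra satisfies \eqref{ess} in every faithful unital representation. Must it be QWEP?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AO} C. A. Akemann and P. A. Ostrand, {\em On a tensor product C*-algebra associated with the free group on two generators,} J. Math. Soc. Japan {\bf 27} (1975), 589--599.

\bibitem{Ar1} W. B. Arveson, {\em Notes on extensions of C*-algebras,} Duke Math. J. {\bf 44} (1977), 329--355.

\bibitem{Ar2} W. B. Arveson, {\em The noncommutative Choquet boundary,} J. Amer. Math. Soc. {\bf 21} (2008), 1065--1084.

\bibitem{Bl} B. E. Blackadar, {\em Weak expectations and nuclear C*-algebras,} Indiana Univ. Math. J. {\bf 27} (1978), 1021--1026.

\bibitem{BLeM} D. P. Blecher and C. Le Merdy, {\em Operator Algebras and Their Modules,} London Mathematical Society Monographs, vol. 30, Oxford University Press, Oxford, 2004.

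\bibitem{DH} J. De Canni\`ere and U. Haagerup, {\em Multipliers of the Fourier algebras of some simple Lie groups and their discrete subgroups,} Amer. J. Math. {\bf 107} (1985), 455--500.

\bibitem{Ha} U. Haagerup, {\em The standard form of von Neumann algebras,} Math. Scand. {\bf 37} (1975), 271--283.

\bibitem{H1} M. Hamana, {\em Injective envelopes of C*-algebras,} J. Math. Soc. Japan {\bf 31} (1979), 181--197.

\bibitem{H2} M. Hamana, {\em Injective envelopes of operator systems,} Publ. Res. Inst. Math. Sci. {\bf 15} (1979), 773--785.

\bibitem{JNVWY} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, {\em MIP*=RE,} arXiv:2001.04383.

\bibitem{Ki} E. Kirchberg, {\em On non-semisplit extensions, tensor products and exactness of group C*-algebras,} Invent. Math. {\bf 112} (1993), 449--489.

\bibitem{La} E. C. Lance, {\em On nuclear C*-algebras,} J. Funct. Anal. {\bf 12} (1973), 157--176.

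\bibitem{Pa} V. I. Paulsen, {\em Weak expectations and the injective envelope,} Trans. Amer. Math. Soc. {\bf 363} (2011), 4735--4755; arXiv:0807.2982.

\bibitem{Pi1} G. Pisier, {\em Projections from a von Neumann algebra onto a subalgebra,} Bull. Soc. Math. France {\bf 123} (1995), 139--153.

\bibitem{Pi2} G. Pisier, {\em Tensor Products of C*-Algebras and Operator Spaces: The Connes--Kirchberg Problem,} London Mathematical Society Student Texts, vol. 96, Cambridge University Press, Cambridge, 2020.

\bibitem{PZ} D. R. Pitts and V. Zarikian, {\em Unique pseudo-expectations for C*-inclusions,} Illinois J. Math. {\bf 59} (2015), 449--483.

\bibitem{Po} R. T. Powers, {\em Simplicity of the C*-algebra associated with the free group on two generators,} Duke Math. J. {\bf 42} (1975), 151--156.

\bibitem{Ru} Z.-J. Ruan, {\em Injectivity of operator spaces,} Trans. Amer. Math. Soc. {\bf 315} (1989), 89--104.

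\bibitem{SWW} D. Sullivan, B. Weiss and J. D. M. Wright, {\em Generic dynamics and monotone complete C*-algebras,} Trans. Amer. Math. Soc. {\bf 295} (1986), 795--809.

\bibitem{Za} V. Zarikian, {\em Unique pseudo-expectations for dynamical C*-inclusions,} arXiv:2608.00392.

\end{thebibliography}
\end{document}
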